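\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Cat{\mathcal{C}}
\def\T{\mathcal{T}}
\def\unit{\mathbf{1}}
\def\Sphere{\mathbb{S}}
\def\lsup#1#2{{}^{#1}{#2}}
\def\ov#1{\overline{#1}}
\def\ev#1{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Irr}{Irr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Shellable Balls and the $G$-crossed State Sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
S. X. Cui defined a state sum on triangulated $4$-manifolds from a $G$-crossed braided spherical fusion category ($G$-BSFC), and showed that it is an invariant of smooth closed oriented $4$-manifolds. We give a short proof of this theorem. Following the strategy used by Crane, Kauffman and Yetter for trivial $G$, we show that the state sum of a shellable $4$-ball is the value of the ribbon graph dual to its boundary. The argument rests on one diagram, formed by three great circles on a $2$-sphere, and on one folding identity. Independence of the vertex ordering and invariance under all Pachner moves then follow with no further computation. The category need not be unitary, multiplicity-free or faithfully graded.
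\end{abstract}

\tableofcontents

\section{Introduction}

State sums are among the most explicit constructions of topological quantum field theories. One colors a triangulated manifold by algebraic data, multiplies local weights, and adds over all colorings. In dimension three, the construction of V. Turaev and O. Viro \cite{TV}, as extended by J. Barrett and B. Westbury \cite{BW}, starts from a spherical fusion category. In dimension four, that of L. Crane, L. Kauffman and D. Yetter \cite{CKY} starts from a ribbon fusion category. S. X. Cui \cite{Cui} enlarged the input to a $G$-crossed braided spherical fusion category ($G$-BSFC) $\Cat$, with $G$ a finite group. His partition function $Z_{\Cat}(M;\T)$ is computed from a triangulation $\T$ with ordered vertices, and his main result reads as follows.

\begin{theorem}[Main, informal]
The number $Z_{\Cat}(M;\T)$ depends only on $\Cat$ and on the smooth closed oriented $4$-manifold $M$.
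\end{theorem}

Several proofs are known. The one in \cite[Section 5]{Cui} constructs isomorphisms between the state spaces of a tetrahedron for three transpositions of its vertices. It then requires four identities for the transpositions of a $4$-simplex and three identities for the Pachner moves; one identity of each kind is treated there. C. Douglas and D. Reutter \cite{DR} follow the same outline for general spherical fusion $2$-categories, and M. Cellot \cite{Cellot} treats a graded version. M. B\"arenz \cite{Barenz} develops a Kirby calculus with $3$-handles, defines an invariant by means of it, and identifies that invariant with Cui's. K. Walker \cite{Walker} obtains the Douglas--Reutter sum from a general construction using pivotal $n$-categories and handle decompositions. In this paper the theorem is deduced from a single statement about balls.

\begin{proposition}[Informal]
The partition function of a shellable $4$-ball with colored boundary is the value of the colored ribbon graph dual to the boundary triangulation.
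\end{proposition}

Both sides of a Pachner move are shellable balls. So is the star of an edge, and exchanging two consecutive vertices in the ordering changes nothing outside the interior of such a star. Thus the seven identities above, and the isomorphisms needed to state them, are replaced by the proposition. No $2$-categories or handle moves enter. Apart from basic facts on fusion categories and strictification, we quote classical PL topology and the isotopy invariance of $G$-crossed ribbon graphs, due to Turaev \cite{Turaev}. The latter is a three-dimensional statement, and it is also the graphical calculus on which \cite{Cui} relies.

The strategy is not new. A formula for the state sum of a ball in terms of its boundary is the \emph{blob property} of L. Crane and I. Frenkel \cite{CF}, who propose to prove it by adding one simplex at a time. The closest earlier work is \cite[Section 3]{CKY}, where this is done for trivial $G$ and independence of the ordering is deduced by removing and reinserting a vertex. Z. Feng and Z. Liu \cite{FL} also evaluate state sums on shellable balls, starting from an abstract functional on spheres. What we supply is a short way to carry out the strategy for every $G$-BSFC. We place the ribbon graph inside the dual $2$-cells, so that its framing and all the group actions are read from the cell structure. We recognize Cui's $4$-simplex weight in explicit coordinates (Lemma \ref{lem:simplex}). Finally, one folding lemma (Lemma \ref{lem:fold}) handles all orderings and all the ways in which a simplex can be attached.

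Some of the geometry is borrowed as well. Our ribbon structure is that of the branched spine dual to an ordered triangulation \cite{BP}. Sheets labeled by group elements occur in \cite{Barenz}. The coordinates in Lemma \ref{lem:simplex} are suggested by Adams' cube of paths in a simplex \cite{Adams} and by the projections of Gray diagrams in \cite{BMS}. Folding is a form of the local construction of \cite{DJ}.

Section \ref{sec:cat} fixes conventions and states Turaev's theorem. Section \ref{sec:partition} defines the partition function and states the main theorem. Section \ref{sec:dual} constructs the dual graph, and Section \ref{sec:proof} proves the theorem. Section \ref{sec:variation} treats the variation with a $4$-cocycle and raises a question.

\section{$G$-crossed Braided Spherical Fusion Categories}
\label{sec:cat}

\subsection{Conventions}

Let $G$ be a finite group, and write $\bar g$ for $g^{-1}$. A $G$-BSFC is a spherical fusion category $\Cat$ over $\C$ with three further structures:
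\begin{enumerate}
\item a grading $\Cat=\bigoplus_{g\in G}\Cat_g$, in which some sectors may be zero;
\item an action $X\mapsto\lsup{g}{X}$ of $G$ by pivotal tensor autoequivalences, with $\lsup{g}{\Cat_h}\subset\Cat_{gh\bar g}$;
\item natural isomorphisms $c_{X,Y}\colon X\otimes Y\to\lsup{g}{Y}\otimes X$ for $X\in\Cat_g$, which satisfy the two hexagon axioms and are preserved by the action.
\end{enumerate}
See \cite[Definition 2.2]{Cui} for the axioms in full. Every $G$-BSFC is equivalent to one whose tensor product and action are strict \cite{Muger, Galindo}. Replacing objects by words in objects and their formal duals, with $G$ acting letter by letter, makes the action preserve duality strictly too. The partition function is built from traces of composites that an equivalence preserves. We therefore assume that $\Cat$ is strict in this sense.

Such a category is a ribbon crossed $G$-category in the sense of \cite[Section 2.3]{Turaev}. The twist $\theta_X\colon X\to\lsup{g}{X}$ of $X\in\Cat_g$ is the right partial trace of $c_{X,X}$. The one axiom that needs sphericity is the self-duality of the twist, which says that $\theta_X$ equals the left partial trace $\theta'_X$ of $c_{\lsup{g}{X},X}$. It holds because, for every $v\colon\lsup{g}{X}\to X$,
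\[
\Tr(v\theta'_X)=\Tr\big((1\otimes v)\,c_{\lsup{g}{X},X}\big)=\Tr\big(c_{X,X}\,(v\otimes 1)\big)=\Tr(v\theta_X).
\]

Let $\Irr(\Cat)=\bigsqcup_g\Irr(\Cat_g)$ be a set of representatives of the simple objects. Put $d_X=\Tr(1_X)$ and $D^2=\sum_{x\in\Irr(\Cat)}d_x^2$. Dimensions are unchanged by duals and by the action. The numbers $d_x$, for $x$ simple, and $D^2$ are nonzero \cite{ENO}. The pairing $(\phi,\psi)\mapsto\Tr(\psi\phi)$ between $\Hom(A,B)$ and $\Hom(B,A)$ is nondegenerate. In a sum $\sum_\phi$, the morphism $\phi$ runs over a basis of one of these spaces and $\phi^\vee$ runs over the dual basis of the other. The tensor $\sum_\phi\phi\otimes\phi^\vee$ does not depend on the basis. For $w\colon B\to A$ and $w'\colon A\to B$, expanding $w'$ in the basis gives
\begin{equation}
\label{equ:merge}
\sum_{\phi\colon A\to B}\Tr(w\phi)\Tr(\phi^\vee w')=\Tr(ww').
\end{equation}
We need only one more algebraic identity, which is standard.

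\begin{lemma}
\label{lem:algebra}
If $A\in\Cat_{gh}$ and $Y\in\Cat_h$, then
\[
\sum_{x\in\Irr(\Cat_g)}d_x\sum_{\phi\colon A\to x\otimes Y}\phi^\vee\phi=d_Y\,1_A.
\]
\end{lemma}
\begin{proof}
Using bases adapted to a decomposition of $A$, we may assume that $A$ is simple. The left side is then a multiple of $1_A$. Since $A\otimes Y^*\in\Cat_g$, its trace is $\sum_x d_x\dim\Hom(A\otimes Y^*,x)=d_Ad_Y$.
\end{proof}

\subsection{Colored $G$-graphs}
\label{subsec:graphs}

We work in the PL category and concatenate paths from left to right. Let $N$ be an oriented $3$-ball or $3$-sphere. A \emph{ribbon graph} $\Gamma\subset N$ is a surface with a chosen front side, made of coupons and directed bands. A coupon is a rectangle with a bottom and a top. Each end of a band lies on the bottom or top of a coupon, or on $\partial N$.

A \emph{track} to a band or coupon is a path in $N\setminus\Gamma$ ending just in front of it. Tracks are taken up to homotopies that fix the initial point and let the endpoint slide along the front of that band or coupon. A track $\gamma$ to a band determines a meridian $\mu_\gamma$. Looking at the front of the band with its direction pointing down, one follows $\gamma$, goes behind the band on its left, comes back on its right, and returns along $\gamma$.

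\begin{definition}
A \emph{colored $G$-graph} is a ribbon graph with the following data.
\begin{enumerate}
\item A \emph{holonomy} $\rho(\beta)\in G$ for every path $\beta$ in $N\setminus\Gamma$. It is multiplicative, and invariant under homotopies fixing the endpoints.
\item An object $X_\gamma\in\Cat_{\rho(\mu_\gamma)}$ for every track $\gamma$ to a band, with $X_{\beta\gamma}=\lsup{\rho(\beta)}{X_\gamma}$.
\item A morphism $v_\gamma$ for every track $\gamma$ to a coupon, with $v_{\beta\gamma}=\lsup{\rho(\beta)}{v_\gamma}$. Its source and target are the tensor products, from left to right, of the colors of the bands at the bottom and at the top. These colors are read by sliding $\gamma$ onto the bands, and are dualized for bands pointing up.
\end{enumerate}
\end{definition}

Bands and coupons are contractible, so two tracks to the same band or coupon differ by a unique homotopy class $\beta$. Colors may therefore be prescribed on one track to each.

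Suppose that $N$ is a ball. A \emph{chart} is an orientation-preserving identification of $N$ with a cube, such that the band ends lie in a row on the bottom face and a row on the top face, all facing the front, and $\rho$ is trivial on paths in the front face. Reading the two rows from the front face gives tensor products $A$ and $B$, which depend only on the data on $\partial N$. Now move $\Gamma$ so that it lies flat and faces the front, and project it to a diagram. Color each arc and coupon by the straight track from the front face. The usual rules, in which a crossing of two downward strands stands for $c^{\pm1}$, turn this diagram into a morphism $\ev{\Gamma}\colon A\to B$, called its \emph{value}.

\begin{theorem}[{Turaev \cite[Sections 3 and 4]{Turaev}}]
\label{thm:turaev}
The morphism $\ev{\Gamma}$ does not depend on the diagram, and it is invariant under isotopies of the cube that fix the boundary. It is linear in the color of each coupon, and stacking of cubes corresponds to composition. Acting by $g\in G$ on all colors, and conjugating $\rho$ by $g$, replaces it by $\lsup{g}{\ev{\Gamma}}$.
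\end{theorem}

In \cite{Turaev}, only loops and tracks starting at one base point in front of the graph are recorded. Our data restrict to those, and the value depends only on the restriction.

A colored $G$-graph in an oriented $3$-sphere has a value $\ev{\Gamma}\in\End(\unit)=\C$, computed in any chart on any ball containing it. Indeed, two choices give isotopic graphs in the cube, because orientation-preserving homeomorphisms of $\Sphere^3$ are isotopic to the identity and an isotopy of a graph can be made to miss a point. The base point may move along a path in the process. This acts on all colors by one element of $G$, and $G$ acts trivially on $\End(\unit)$.

If $N$ is a ball in such a sphere, a chart on $N$ induces one on the complementary ball, by reflecting the boundary of the cube in its horizontal midplane. The graph $\Gamma$ is the closure of its two parts stacked one on the other. Hence
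\begin{equation}
\label{equ:cut}
\ev{\Gamma}=\Tr(wu),
\end{equation}
where $u\colon A\to B$ is the value of the part inside $N$ and $w\colon B\to A$ is the value of the part outside.

\section{Partition Function}
\label{sec:partition}

An \emph{ordered triangulation} is a PL triangulation with a total order on its vertices. We list the vertices of a simplex in increasing order, and usually rename them $0,1,2,\dots$. Only the induced orders on the individual simplices will matter.

\begin{definition}
A \emph{coloring} $F=(g,f)$ assigns an element $g_{01}\in G$ to every edge $(01)$, and an isomorphism class of simple objects of $\Cat_{\bar g_{02}g_{01}g_{12}}$ to every triangle $(012)$. A representative $f_{012}$ of each class is chosen.
\end{definition}

A colored tetrahedron $\tau=(0123)$ has two mutually dual spaces,
\begin{align*}
V^+(\tau)&=\Hom(f_{023}\otimes\lsup{\bar g_{23}}{f_{012}},\ f_{013}\otimes f_{123}),\\
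V^-(\tau)&=\Hom(f_{013}\otimes f_{123},\ f_{023}\otimes\lsup{\bar g_{23}}{f_{012}}).
\end{align*}
When $\tau$ lies in an oriented $3$-manifold, a \emph{vector on $\tau$} means an element of $V^-(\tau)$ if the order of $\tau$ agrees with the orientation, and an element of $V^+(\tau)$ otherwise. A \emph{state} of the $3$-manifold is a coloring together with a vector $\phi_\tau$ on every tetrahedron.

Let $\sigma=(01234)$ be an oriented $4$-simplex, with a state on $\partial\sigma$. Suppose first that $\sigma$ is positive, meaning that its order agrees with its orientation. Then $\phi_{0234}$ and $\phi_{0124}$ lie in spaces $V^+$, and the other three vectors lie in spaces $V^-$. Abbreviate $f_{ijk}$ to $ijk$ and $\bar g_{ij}$ to $\ov{ij}$. The weight $\tilde Z(\sigma)$ is the trace of the composite
\begin{equation}
\label{equ:weight}
\begin{array}{cl@{\qquad\quad}l}
 & 034\otimes\lsup{\ov{34}}{023}\otimes\lsup{\ov{34}\cdot\ov{23}}{012} & [321]\\[2pt]
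\xrightarrow{\ \phi_{0234}\otimes1\ } & 024\otimes234\otimes\lsup{\ov{34}\cdot\ov{23}}{012} & [231]\\[2pt]
\xrightarrow{\ 1\otimes c\ } & 024\otimes\lsup{\ov{24}}{012}\otimes234 & [213]\\[2pt]
\xrightarrow{\ \phi_{0124}\otimes1\ } & 014\otimes124\otimes234 & [123]\\[2pt]
\xrightarrow{\ 1\otimes\phi_{1234}\ } & 014\otimes134\otimes\lsup{\ov{34}}{123} & [132]\\[2pt]
\xrightarrow{\ \phi_{0134}\otimes1\ } & 034\otimes\lsup{\ov{34}}{013}\otimes\lsup{\ov{34}}{123} & [312]\\[2pt]
\xrightarrow{\ 1\otimes\lsup{\ov{34}}{\phi_{0123}}\ } & 034\otimes\lsup{\ov{34}}{023}\otimes\lsup{\ov{34}\cdot\ov{23}}{012}. & [321]
\end{array}
\end{equation}
The labels in brackets are for later use. If $\sigma$ is negative, every vector lies in the opposite space. Then $\tilde Z(\sigma)$ is the trace of \eqref{equ:weight} with all arrows reversed and with $c^{-1}$ in place of $c$. These are the functionals $\tilde Z^{\pm}_F(01234)$ of \cite[Section 3.1]{Cui}.

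Give each vertex the weight $D^2/|G|$, each edge the weight $D^{-2}$, and each triangle $t$ the weight $d_{f_t}$. For a colored triangulated manifold $X$, let $\kappa(X)$ be the product of the weights of its \emph{interior} vertices, edges and triangles, that is, of those not contained in $\partial X$.

\begin{definition}
\label{def:partition}
Let $W$ be a compact oriented $4$-manifold with an ordered triangulation and a state on $\partial W$. Its \emph{partition function} is
\begin{equation}
\label{equ:partition}
Z(W)=\sum_F\kappa(W)\sum_{(\phi_\tau)}\ \prod_{\sigma}\tilde Z(\sigma).
\end{equation}
Here $F$ runs over the colorings that extend the coloring of $\partial W$, and $\sigma$ runs over the $4$-simplices. For each interior tetrahedron $\tau$, the vector $\phi_\tau$ runs over a basis of $V^+(\tau)$. One of the two adjacent $4$-simplices receives $\phi_\tau$ and the other receives $\phi_\tau^\vee$.
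\end{definition}

For a closed manifold $M$ with ordered triangulation $\T$ we write $Z_{\Cat}(M;\T)$ for this number. It is the partition function of \cite[Definition 3.3]{Cui}, with the trace over $\bigotimes_\tau V^+(\tau)$ written out in bases.

\begin{theorem}[{Main Theorem, \cite[Theorem 3.4]{Cui}}]
\label{thm:main}
Let $\Cat$ be a $G$-BSFC and $M$ a smooth closed oriented $4$-manifold. Then $Z_{\Cat}(M;\T)$ is independent of
\begin{enumerate}
\item the representatives of the colors of the triangles,
\item the ordering of the vertices,
\item the triangulation.
\end{enumerate}
It is thus an invariant of $M$ under orientation-preserving diffeomorphisms.
\end{theorem}

\section{The Dual Graph of a $3$-sphere}
\label{sec:dual}

\subsection{Definition of the Dual Graph}

An \emph{ordered $3$-sphere} $\Sigma$ is an oriented PL $3$-sphere glued from ordered tetrahedra by order-preserving maps of faces. It need not be a simplicial complex. Its dual cell decomposition has a \emph{chamber} $R_i$ for each vertex, a \emph{wall} $R_{ij}$ for each edge, a \emph{line} $R_{ijk}$ for each triangle, and a \emph{node} $R_{ijkl}$ for each tetrahedron. The front of the wall $R_{ij}$, where $i<j$, is the side on which $R_j$ lies.

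We define a ribbon graph $\Gamma(\Sigma)$ contained in the walls. The band of the triangle $(ijk)$ is a thin collar of the line $R_{ijk}$ in the wall $R_{ik}$. It is directed so that, seen from the front with the band pointing down, the wall $R_{ik}$ is on the left of the line. At the node of a tetrahedron $(0123)$, the four walls $R_{03},R_{02},R_{12},R_{13}$ form a disc with $R_2\cup R_3$ in front of it. This disc contains the four incident bands. The coupon is a small neighborhood of the node in the disc, placed with $R_{03}$ on its left. According to the orientation of the tetrahedron we see one of the two pictures in Figure \ref{fig:coupon}. We fix the handedness of our pictures so that the right one occurs when the order agrees with the orientation. The sizes of bands and coupons are chosen once, in a standard tetrahedron.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
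\begin{scope}
\draw[<-] (-1.2,-1.2) node[below]{$023$} -- (1.2,1.2) node[above]{$123$};
\draw[<-] (1.2,-1.2) node[below]{$012$} -- (-1.2,1.2) node[above]{$013$};
\node[draw,fill=white,minimum width=1cm] at (0,0) {$V^+$};
\node at (-1.4,0) {$R_{03}$};
\node at (1.4,0) {$R_{12}$};
\node at (0,-1) {$R_{02}$};
\node at (0,1) {$R_{13}$};
\end{scope}
\begin{scope}[xshift=6cm]
\draw[<-] (-1.2,-1.2) node[below]{$013$} -- (1.2,1.2) node[above]{$012$};
\draw[<-] (1.2,-1.2) node[below]{$123$} -- (-1.2,1.2) node[above]{$023$};
\node[draw,fill=white,minimum width=1cm] at (0,0) {$V^-$};
\node at (-1.4,0) {$R_{03}$};
\node at (1.4,0) {$R_{12}$};
\node at (0,-1) {$R_{13}$};
\node at (0,1) {$R_{02}$};
\end{scope}
\end{tikzpicture}
\caption{A coupon seen from the front. The wall $R_{23}$ stands in front of the page along the lines $023$ and $123$. The wall $R_{01}$ is behind the page.}
\label{fig:coupon}
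\end{figure}

A state of $\Sigma$ makes $\Gamma(\Sigma)$ a colored $G$-graph.
\begin{itemize}
\item The holonomy of a path is the product of the labels of the walls it crosses. A crossing from $R_i$ to $R_j$, with $i<j$, contributes $g_{ij}$, and the opposite crossing contributes $\bar g_{ij}$. An endpoint on a wall counts as lying in front of it.
\item The band of $(ijk)$ has the color $f_{ijk}$ along a short track in $R_k$. Its meridian visits $R_k,R_i,R_j,R_k$ and has holonomy $\bar g_{ik}g_{ij}g_{jk}$, which is the degree of $f_{ijk}$.
\item The coupon of $\tau=(0123)$ has the color $\phi_\tau$ along a short track in $R_3$. This track slides to the bands $023$, $013$ and $123$ within $R_3$. To reach the band $012$ it crosses from $R_3$ to $R_2$, so it reads $\lsup{\bar g_{23}}{f_{012}}$ there. Thus $\phi_\tau$ has the required source and target.
\end{itemize}
We write $\ev{\Sigma}\in\C$ for the value of this graph. Each tetrahedron $\tau$ has a \emph{standard chart}, whose front face lies in $R_3$ and in which the graph appears as in Figure \ref{fig:coupon}. In that chart the part of the graph inside $\tau$ has the value $\phi_\tau$.

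\subsection{The Boundary of a $4$-simplex}

\begin{lemma}
\label{lem:simplex}
For an oriented ordered $4$-simplex $\sigma$ with a state on its boundary, $\tilde Z(\sigma)=\ev{\partial\sigma}$.
\end{lemma}

\begin{proof}
We give a model of the dual cells of $\partial\sigma$ in which the five chambers are stacked in order. Let $\Sphere^2=\{x\in\R^3:|x_1|+|x_2|+|x_3|=1\}$. View $\Sphere^3$ as $\Sphere^2\times\R$, with coordinates $(x,z)$, together with two points $z=\pm\infty$. For $0\le j\le3$ put $z_j(x)=\sum_{l=1}^{j}\max(x_l,0)$, and define
\[
R_0=\{z\le0\},\qquad R_j=\{x_j\ge0,\ z_{j-1}\le z\le z_j\}\quad(j=1,2,3),\qquad R_4=\{z\ge z_3\}.
\]
These are $3$-balls. Let $I\subset\{0,\dots,4\}$ have two, three or four elements, the least being $i$ and the greatest $k$. Then $R_I=\bigcap_{l\in I}R_l$ is the graph of the function $z_i$ over the set
\begin{equation}
\label{equ:cells}
\{x\in\Sphere^2:\ x_l\ge0\text{ for }l\in I\cap\{1,2,3\},\quad x_l\le0\text{ for }i<l<k\}.
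\end{equation}
These conditions set $|I|-2$ coordinates equal to zero and fix the sign of at least one other. So $R_I$ is a ball of dimension $4-|I|$, and its boundary is the union of the $R_J$ with $J\supsetneq I$. All five chambers have no common point. We have obtained a regular cell decomposition with the same face poset as the dual of $\partial\sigma$. Coning cell by cell gives a homeomorphism between the two. Since $\Gamma(\partial\sigma)$ is defined in terms of the cells, we may evaluate it in the model.

Look down from $z=+\infty$. Every wall is the graph of a function and has its front side up. The coupon at $R_{ijkl}$ lies in the graph of $z_j$. So the ribbon graph already lies flat and faces the viewer. By \eqref{equ:cells}, the lines $R_{ijk}$ with a given middle index $j$ project onto the great circle $x_j=0$, covering it once. The diagram is therefore the union of the three coordinate circles. They meet at the six points $\pm e_j$, where $e_1,e_2,e_3$ is the standard basis. Over these points \eqref{equ:cells} gives
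\begin{equation}
\label{equ:six}
\begin{array}{c|c|c|c|c|c}
-e_1&e_2&-e_3&e_1&-e_2&e_3\\ \hline
R_{0234}&\text{a crossing}&R_{0124}&R_{1234}&R_{0134}&R_{0123}
\end{array}
\end{equation}
At the crossing, $R_{234}$ has height $1$ and passes over $R_{012}$, which has height $0$.

Slice the diagram by the half-planes bounded by the axis $\R(1,1,1)$. Read each slice from left to right, starting at the pole where all coordinates are negative. Along a generic slice, the coordinates become positive one at a time. When $x_j$ does so we meet the line $R_{ijk}$, where $i$ and $k$ are the nearest elements below and above $j$ in the set $P=\{0,4\}\cup\{l:x_l>0\}$. The wall $R_{ik}$ lies on the side $x_j\le0$, which is the left, so the band points down. The vertical track to this band descends from $R_4$ to $R_k$ through the chambers indexed by $P$, and this determines the element of $G$ acting on $f_{ijk}$. For example, if the coordinates become positive in the order $3,2,1$, the slice reads
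\[
034\otimes\lsup{\ov{34}}{023}\otimes\lsup{\ov{34}\cdot\ov{23}}{012}.
\]
By the same rule, each of the six orders gives the row of \eqref{equ:weight} labeled with that order.

As the half-plane turns, it meets the orders $321,231,213,123,132,312$ cyclically, and between them it passes the points \eqref{equ:six} in the order listed. The vertical track to the coupon $0123$ crosses from $R_4$ to $R_3$, so it reads $\lsup{\ov{34}}{\phi_{0123}}$. The other four coupons are reached within $R_4$. Hence, for one orientation of the model, the diagram is the closure of \eqref{equ:weight}. The coupon $0234$ is then of type $V^+$, so this orientation is that of the boundary of a positive simplex. For the other orientation the slices are read in reverse order, which gives the weight of a negative simplex.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

\subsection{Invariance under Change of Representatives}

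Fix a coloring, two systems of representatives, and isomorphisms $\lambda_t\colon f_t\to f'_t$ between them. Composing with tensor products of the $\lambda_t^{\pm1}$ and their translates identifies the two versions of each space $V^\pm(\tau)$. By cyclicity of the trace, dual bases go to dual bases. The $\lambda_t$ and their translates also identify the two versions of each row of \eqref{equ:weight}. These identifications commute with the five arrows containing a vector by construction, and with the remaining arrow by naturality of $c$. The two composites are conjugate, so they have the same trace. Hence the term of \eqref{equ:partition} belonging to each coloring is unchanged. From now on we take all representatives from $\Irr(\Cat)$.

\subsection{Gluing and Folding}

Call two colored oriented tetrahedra \emph{mirror images} if the order-preserving map between them reverses the orientation and preserves the colors of the edges and triangles. Their spaces of vectors are dual to each other. A chart on one, reflected in the horizontal midplane of the cube, is a chart on the other with source and target exchanged. We indicate the vectors on the tetrahedra under discussion by writing, for instance, $\ev{\Sigma;\phi}$.

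\begin{lemma}[Gluing]
\label{lem:glue}
Let $\Sigma_1$ and $\Sigma_2$ be ordered $3$-spheres with states, containing embedded tetrahedra $\tau$ and $\tau'$ that are mirror images. Let $\Sigma$ be their connected sum along $\tau$ and $\tau'$. Then
\[
\sum_\phi\ev{\Sigma_1;\phi}\ev{\Sigma_2;\phi^\vee}=\ev{\Sigma}.
\]
\end{lemma}
\begin{proof}
Give $\tau$ and $\tau'$ their standard charts, and let $w$ and $w'$ be the values of the graphs in the complementary balls. By \eqref{equ:cut}, the three numbers in the formula are $\Tr(w\phi)$, $\Tr(\phi^\vee w')$ and $\Tr(ww')$. Now apply \eqref{equ:merge}.
\end{proof}

\begin{lemma}[Folding]
\label{lem:fold}
Let $\Sigma$ be an ordered $3$-sphere with a state. Suppose that two embedded tetrahedra $\tau,\tau'\subset\Sigma$ are mirror images, and that $S=\tau\cap\tau'$ is a union of $r$ corresponding faces, with $1\le r\le3$. Form $\Sigma'$ by deleting the interior of the ball $\tau\cup\tau'$ and gluing each remaining face of $\tau$ to the corresponding face of $\tau'$. Then
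\begin{equation}
\label{equ:fold}
\sum_{F}\kappa(S)\sum_\phi\ev{\Sigma;\phi,\phi^\vee}=\ev{\Sigma'},
\end{equation}
where $F$ runs over the colorings of the interior edges and triangles of the disc $S$, all other colors being fixed.
\end{lemma}

\begin{proof}
Let $E$ be the union of the other faces of $\tau$, and $E'$ its mirror image. Choose a chart on $\tau$ whose top face is $S$, whose bottom face contains the band ends on $E$, and whose front face lies in a single chamber. Such a chart exists, since disjoint segments in a disc can be moved into a row facing any given direction. It is chosen independently of the colors. Give $\tau'$ the reflected chart, and number the triangles $t_1,\dots,t_r$ of $S$ by the positions of their band ends from left to right.

Let $V$ and $V'$ be the spaces of vectors on $\tau$ and $\tau'$. For $\phi\in V$ and $\psi\in V'$, the graphs in the two tetrahedra have values
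\[
u(\phi)\colon A\to B,\qquad u'(\psi)\colon B\to A,\qquad\text{where } B=x_1\otimes\dots\otimes x_r.
\]
The object $A$ is determined by the colors on $E$, which are fixed. The simple object $x_i$ is $f_{t_i}$ or its dual, translated by an element of $G$ that depends only on the colors of the edges. The objects $A$ and $B$ have the same degree, namely the holonomy of the loop $\partial S$.

\emph{Step 1: the maps $u$ and $u'$ carry dual bases to dual bases.} Glue copies of $\tau$ and $\tau'$ along their whole boundaries. Evaluating the resulting graph by \eqref{equ:cut}, first in the new charts and then in the standard ones, gives
\[
\Tr\big(u'(\psi)u(\phi)\big)=\Tr(\psi\phi).
\]
In particular $u\colon V\to\Hom(A,B)$ is injective. Now exchange the roles of the charts. Keep the data on $\partial\tau$, and fill $\tau$ with a single coupon whose bands are straight in the new chart, colored by any element of $\Hom(A,B)$. The complement of this graph is a collar on the punctured boundary, so the holonomy and the band colors extend. Reading it in the standard chart gives a linear map $\Hom(A,B)\to V$, which is injective by the same doubling argument. Hence $u$ is bijective, and the claim follows from the displayed identity.

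\emph{Step 2: reduction to an identity in $\End(A)$.} The two cubes stack to a chart on $N=\tau\cup\tau'$. Let $w\colon A\to A$ be the value of the graph outside $N$. It involves none of the summation variables, and \eqref{equ:cut} gives
\[
\ev{\Sigma;\phi,\phi^\vee}=\Tr\big(w\,u'(\phi^\vee)\,u(\phi)\big).
\]
Gluing $E$ to $E'$ gives the same colored $G$-graph, up to homeomorphism, as filling $N$ with a product that joins each point of $E$ to its mirror image. In our chart this filling consists of vertical bands and has the value $1_A$. So $\ev{\Sigma'}=\Tr(w)$. By Step 1, it remains to prove that
\begin{equation}
\label{equ:foldalg}
\sum_F\kappa(S)\sum_{\phi\colon A\to B}\phi^\vee\phi=1_A.
\end{equation}

\emph{Step 3: the sum.} First sum over $f_{t_1}$ and $\phi$, including the weight $d_{f_{t_1}}=d_{x_1}$. As $f_{t_1}$ varies, $x_1$ runs through the classes of simple objects of the sector for which $A$ and $B$ have equal degree. Lemma \ref{lem:algebra} gives $d_{x_2}\cdots d_{x_r}1_A$. Together with the weights of the other triangles, this is $\prod_{i\ge2}d_{f_{t_i}}^2$ times $1_A$.

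For $i\ge2$, the interior edge $t_1\cap t_i$ is a side of no other triangle of $S$. As its color runs through $G$, so does the degree prescribed for $f_{t_i}$. Summing $d_{f_{t_i}}^2$ over this color and over $f_{t_i}$ therefore gives $D^2$, which cancels the weight of the edge. This proves \eqref{equ:foldalg} for $r\le2$. For $r=3$ there remain the edge $t_2\cap t_3$, with its $|G|$ colors, and the interior vertex. They contribute $|G|\cdot D^{-2}\cdot D^2/|G|=1$.
\end{proof}

\subsection{Shellable Balls}

A triangulated $4$-ball is \emph{shellable} if its $4$-simplices can be listed so that each one after the first meets the union of its predecessors in a union of $m$ of its tetrahedra, for some $1\le m\le4$. Each partial union is then a PL ball, being obtained by gluing two balls along a $3$-ball in their boundaries.

\begin{proposition}
\label{prop:ball}
Let $W$ be an oriented $4$-ball with a shellable ordered triangulation. For every state on $\partial W$,
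\[
Z(W)=\ev{\partial W}.
\]
\end{proposition}

\begin{proof}
We use induction on the number of $4$-simplices. The case of one simplex is Lemma \ref{lem:simplex}. Let $W=W'\cup\sigma$, where $\sigma$ is the last simplex of a shelling and $W'\cap\sigma=\tau_1\cup\dots\cup\tau_m$. Put
\[
U_j=\tau_1\cup\dots\cup\tau_j\quad(1\le j\le m),\qquad S_j=\tau_j\cap U_{j-1}\quad(2\le j\le m).
\]
Thus $U_j$ is a $3$-ball, and $S_j$ is a disc made of $j-1$ faces of $\tau_j$. The simplices that are interior to $W$ but not to $W'$ are those interior to $U_m$. They are the intersections $\bigcap_{i\in J}\tau_i$ for nonempty $J\subset\{1,\dots,m\}$. Sorting them by $j=\max J$, we find the tetrahedra $\tau_j$ and the interior simplices of the discs $S_j$, each exactly once. By the induction hypothesis and Lemma \ref{lem:simplex},
\begin{equation}
\label{equ:induction}
Z(W)=\sum\kappa(S_2)\cdots\kappa(S_m)\,\ev{\partial W'}\,\ev{\partial\sigma}.
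\end{equation}
The sum is over the interior colors of $S_2,\dots,S_m$ and over dual bases on the two copies of each $\tau_j$.

Let $\Sigma_j$ be the ordered $3$-sphere obtained by removing the interior of $U_j$ from both $\partial W'$ and $\partial\sigma$, and gluing the remainders along $\partial U_j$. By Lemma \ref{lem:glue}, summing over the basis on $\tau_1$ turns $\ev{\partial W'}\ev{\partial\sigma}$ into $\ev{\Sigma_1}$. For $j\ge2$, the two copies of $\tau_j$ in $\Sigma_{j-1}$ are mirror images that meet exactly in $S_j$, and folding them gives $\Sigma_j$. By Lemma \ref{lem:fold}, summing over the basis on $\tau_j$ and the interior colors of $S_j$ turns $\kappa(S_j)\ev{\Sigma_{j-1}}$ into $\ev{\Sigma_j}$. No interior simplex of $S_j$ lies in a later $\tau_i$, so these sums can be performed in the order $j=1,\dots,m$. They reduce \eqref{equ:induction} to $\ev{\Sigma_m}$, and $\Sigma_m=\partial W$.
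\end{proof}

Suppose that a ball $W$ is a subcomplex of $\T$. Performing first the sums interior to $W$ expresses $Z_{\Cat}(M;\T)$ as a linear combination of the numbers $Z(W)$ for various boundary states. The coefficients depend only on the simplices that are not interior to $W$. Proposition \ref{prop:ball} thus yields the following rule.

\begin{quote}
$(*)$\quad Replacing a shellable ball in $\T$ by another shellable ball with the same oriented boundary does not change $Z_{\Cat}(M;\T)$, provided that every simplex not interior to the ball keeps the order of its vertices.
\end{quote}

\subsection{Invariance under Reordering}

It suffices to exchange two vertices $a$ and $b$ that are consecutive in the total order. This changes the order of a simplex only if the simplex contains both. If $ab$ is not an edge, there is nothing to prove. Otherwise the affected simplices are exactly the interior simplices of the star $W=ab*K$, where the link $K$ is a triangulated $2$-sphere.

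By Steinitz's theorem $K$ is the boundary complex of a convex polytope, and by the Bruggesser--Mani theorem such complexes are shellable \cite[Lectures 4 and 8]{Ziegler}. That is, the triangles of $K$ can be listed so that each one after the first meets the union of its predecessors in one, two or three edges. Joining these triangles with $ab$ gives a shelling of $W$. Now apply $(*)$ to $W$ with its two orderings.

\subsection{Invariance under Pachner Moves}

A Pachner move replaces a subcomplex isomorphic to the union of $k$ facets of a $5$-simplex, where $1\le k\le5$, by the union of the other $6-k$ facets. These two balls have the same boundary. Both are shellable, since in any listing the $j$-th facet meets its predecessors in $j-1\le4$ tetrahedra. As the ordering is now known to be irrelevant, we may order both triangulations by one total order on the union of their vertex sets. Then $(*)$ shows that the move preserves $Z_{\Cat}(M;\T)$.

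A smooth closed oriented manifold has a compatible PL triangulation, unique up to orientation-preserving PL homeomorphism \cite{Whitehead}. Two closed oriented triangulated manifolds related by such a homeomorphism are related by finitely many Pachner moves and an orientation-preserving simplicial isomorphism \cite{Pachner, Lickorish}. This completes the proof of Theorem \ref{thm:main}. \qed

\section{A Variation and an Open Question}
\label{sec:variation}

Suppose that $\Cat_g=0$ for all $g\neq e$, and let $\omega$ be a $U(1)$-valued $4$-cocycle on $G$. In \cite[Section 4.4]{Cui} the weight of each $4$-simplex is multiplied by $\omega(g_{01},g_{12},g_{23},g_{34})^{\pm1}$, according to the sign of the simplex. Our proof covers this variation. On a ball $W$ we can write $g_{ij}=\bar h_ih_j$, with $h_v=e$ at a chosen boundary vertex $v$. The values of $h$ on $\partial W$ are determined by the coloring of $\partial W$. Put $\nu(ijkl)=\omega(h_i,g_{ij},g_{jk},g_{kl})$. The cocycle identity for $(h_0,g_{01},g_{12},g_{23},g_{34})$ says that the extra factor of a $4$-simplex is the value of the cochain $\nu$ on its oriented boundary. The product of the extra factors over $W$ is therefore $\nu(\partial W)$. It depends only on the ordered colored boundary, so $(*)$ and its two consequences remain valid.

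The weights of the vertices, edges and triangles entered the argument only in Step 3 of Lemma \ref{lem:fold}. It would be interesting to know whether the Douglas--Reutter invariant \cite{DR} admits an equally short treatment. For this one would need a form of Theorem \ref{thm:turaev}, valid in $\Sphere^3$, for walls labeled by noninvertible objects of a spherical fusion $2$-category.

\end{document}
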